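\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{upgreek}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ud}{u^{\dagger}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\EB}{\mathrm{EB}}
\newcommand{\KF}{\mathrm{KF}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

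\title[Empirical Bayes and Kernel Flow on Scattered Data]
{Empirical Bayes And Kernel Flow For Regularity Estimation From Scattered Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The accuracy of Gaussian process regression depends on the regularity of the prior, which usually has to be learned from data. For a Mat\'ern-like field of regularity $s$, observed on a lattice in the $d$ dimensional torus, Chen, Owhadi and Stuart proved that the empirical Bayes estimator tends to $s$ and the kernel flow estimator to $\frac{s-d/2}{2}$. Later results on empirical Bayes with noiseless data also require grids or quasi-uniform points. We remove every assumption on the points. For any $N$ distinct locations, the empirical Bayes estimator over the whole range $(d/2,\infty)$ satisfies an exponential deviation bound with absolute constants, at the sharp rate $(\sqrt N\log N)^{-1}$. On a compact range it remains consistent, for every design, when the amplitude and lengthscale are learned as well. We also prove central limit theorems that cover random designs. For kernel flow, we prove almost sure convergence to $\frac{s-d/2}{2}$ on all quasi-uniform designs when half of the data is subsampled at random, and we show by example that this limit can fail under deterministic subsampling.
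\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Context}
The hyperparameters of a Gaussian process can be selected by likelihood, as in empirical Bayes (EB), or by comparing interpolants at two resolutions, as in the kernel flow (KF) method of Owhadi and Yoo \cite{OY}. Chen, Owhadi and Stuart \cite{COS} found the large data limits of both methods for a regularity parameter. Their data lie on a lattice, where Fourier series diagonalize the problem. In applications the data are typically scattered and often clustered. This paper asks how much of the theory depends on the location of the data. The answer is different for the two methods.

\subsection{Gaussian Process Regression}
We observe a function $\ud$, without noise, on a set $\cX$ of $N$ distinct points, called the \emph{design}. A positive definite kernel $K_\theta$ yields the interpolant
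\[
u(\cdot,\theta,\cX)=K_\theta(\cdot,\cX)[K_\theta(\cX,\cX)]^{-1}\ud(\cX)\, .
\]
If $\ud$ belongs to the reproducing kernel Hilbert space of $K_\theta$, whose norm we denote by $\|\cdot\|_{K_\theta}$, this is the orthogonal projection of $\ud$ onto the span of $\{K_\theta(\cdot,x)\}_{x\in\cX}$.

\subsection{Two Approaches}
EB, which coincides here with maximum likelihood, selects $\theta$ by minimizing
\begin{equation}\label{eq:EB}
\sfL^{\EB}(\theta)=\ud(\cX)^\sfT[K_\theta(\cX,\cX)]^{-1}\ud(\cX)+\log\det K_\theta(\cX,\cX)\, .
\end{equation}
KF takes a subsample $\cY\subset\cX$, which in \cite{OY} is a random half, and minimizes
\begin{equation}\label{eq:KF}
\sfL^{\KF}(\theta)=\frac{\|u(\cdot,\theta,\cX)-u(\cdot,\theta,\cY)\|_{K_\theta}^2}{\|u(\cdot,\theta,\cX)\|_{K_\theta}^2}\, .
\end{equation}

Our starting point is \cite[Theorem 2.7]{COS}. There $\ud\sim\cN(0,(-\Delta)^{-s})$ on the torus, the kernel is that of $(-\Delta)^{-t}$ with $t\in[d/2+\delta,1/\delta]$, and $\cX,\cY$ are consecutive dyadic lattices. The EB and KF estimators are shown to converge in probability to $s$ and $\frac{s-d/2}{2}$ respectively, provided these values lie in the parameter interval.

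\subsection{Our Contributions}

\subsubsection{Empirical Bayes}
\begin{itemize}
\item Theorem \ref{thm:EB} is a finite-sample bound for \emph{every} design and for the whole range $t>d/2$. It gives almost sure convergence, and an error of order $(\sqrt N\log N)^{-1}$ in probability, uniformly over designs.
\item Theorem \ref{thm:joint} gives almost sure convergence of the regularity estimator, again for every design, when all three Mat\'ern parameters are unknown. The error is $O(\sqrt{\log N/N})$ if $d\le4$.
\item Theorem \ref{thm:CLT} gives asymptotic normality whenever the points are separated by some negative power of $N$. It shows that the rate in Theorem \ref{thm:EB} is sharp.
\end{itemize}

\subsubsection{Kernel Flow}
\begin{itemize}
\item Theorem \ref{thm:KF} establishes the limit $\frac{s-d/2}{2}$, almost surely, for all quasi-uniform designs with random subsampling. It also gives almost sure convergence in the lattice setting of \cite{COS}.
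\item Proposition \ref{prop:counter} exhibits quasi-uniform sets $\cY\subset\cX$ with $|\cY|=|\cX|/2$ for which this limit is false.
\end{itemize}

\subsection{Literature Review}
We group the related work by topic.

\subsubsection{Regularity Estimation}
Karvonen \cite{Kar} proved asymptotic bounds for regularity estimators on quasi-uniform designs. The result closest to Theorem \ref{thm:EB} is due to Korte-Stapff, Karvonen and Moulines \cite{KKM}. They prove consistency of EB on closed manifolds, for quasi-uniform designs and a bounded parameter interval, and they suggest that any sequence of points should suffice. Theorem \ref{thm:EB} and Remark \ref{rmk:general} confirm this for well-specified Gaussian models. The paper \cite{KKM} also covers misspecified kernels and non-Gaussian data, which we do not consider.

\subsubsection{Joint Estimation}
Stein \cite[Sec.~6.7]{Stein} conjectured asymptotic normality of the joint estimator of amplitude and regularity for the periodic model on a lattice with $d\le3$; see also \cite[Sec.~3.1.2]{Porcu}. Petit \cite{Petit} proved this on the circle. Simas and Wallin \cite{SW} recently proved consistency and asymptotic normality for a class of stationary fields on regular grids in $\bR^d$, with the lengthscale held fixed. They obtain the rate $N^{-1/2}$ for the regularity, and $(\sqrt N\log N)^{-1}$ if the amplitude is known. These two papers are the closest to Section \ref{sec:joint}, and they rely on circulant and Toeplitz structure respectively. Estimators not based on the likelihood are studied in \cite{LSW}, for stratified, random and deformed lattice designs, and in \cite{Cas}. The paper \cite{Cas} also describes concurrent work of Qaqish et al.\ on maximum likelihood for scattered data with measurement error, which is a different observation model.

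\subsubsection{Kernel Flow and Approximation Theory}
We know of no limit theorem for the KF regularity estimator other than that of \cite{COS}, whose division into small and large values of $t$ we follow. Lemmas \ref{lem:bern} and \ref{lem:super} are periodic versions of known results: Bernstein inequalities \cite{NWW2}, estimates for functions with scattered zeros \cite{NWW1}, and Schaback's doubling argument \cite{Sch}. We include proofs because we need constants uniform in $t$. Proposition \ref{prop:small} is related to saturation theorems for kernel interpolation \cite{Wenzel}, but it concerns the difference of two interpolants, for which saturation can fail.

\subsubsection{Likelihood Ratio Bounds}
Bounding a maximum likelihood estimator through Hellinger affinities and a covering of the model is a classical method \cite{IH,WS}. What we add is that both the affinity and the covering can be controlled without reference to the design.

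\subsection{Organization}
Section \ref{sec:reg} treats the regularity parameter alone. Section \ref{sec:joint} treats unknown amplitude and lengthscale, and asymptotic normality. Section \ref{sec:conc} concludes. The longer proofs are collected in Section \ref{sec:proofs}.

\section{Regularity Parameter Learning from Scattered Data}\label{sec:reg}
We define the model in Subsection \ref{sec:model} and state the results in Subsection \ref{sec:main}. The tools are prepared in Subsection \ref{sec:tools} and applied to EB and KF in Subsections \ref{sec:pfEB} and \ref{sec:pfKF}.

\subsection{The Mat\'ern-like Model}\label{sec:model}

\subsubsection{The Physical Domain}
Let $\bT^d=\bR^d/\bZ^d$, with $L^2$ inner product $[\cdot,\cdot]$. Let $(\lambda_j,e_j)_{j\ge1}$ be real orthonormal eigenpairs of $-\Delta$ on functions of mean zero. The numbers $\lambda_1\le\lambda_2\le\cdots$ enumerate $4\pi^2|m|^2$, $m\in\bZ^d\setminus\{0\}$. A centered ball of radius $R\ge1$ contains at most $(3R)^d$ lattice points, so
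\begin{equation}\label{eq:weyl}
\lambda_j\ge4j^{2/d}\, .
\end{equation}
Put $\langle v,w\rangle_t=\sum_j\lambda_j^t[v,e_j][w,e_j]$ and $\|v\|_t^2=\langle v,v\rangle_t$. These expressions ignore the means of $v$ and $w$. The mean zero functions with $\|v\|_t<\infty$ form the space $\dot H^t$.

\subsubsection{The Kernel and the Ground Truth}
For $t>d/2$, the reproducing kernel of $\dot H^t$ is
\[
K_t(x,y)=\sum_{j\ge1}\lambda_j^{-t}e_j(x)e_j(y)\, .
\]
The Gram matrix $K(t)=K_t(\cX,\cX)$ is positive definite, because smooth mean zero functions can take arbitrary values on $\cX$. Throughout this section,
\[
\ud\sim\cN(0,(-\Delta)^{-s}),\qquad \nu:=s-d/2>0\, .
\]
Almost surely, $\ud$ is continuous and belongs to $\dot H^t$ for all $t<\nu$.

\subsubsection{The Data}
Distances on $\bT^d$ are measured in the maximum norm. A set $\cZ$ is \emph{$\ell$-separated} if its points are at mutual distance at least $\ell$. Its \emph{fill distance} is $\sup_x\operatorname{dist}(x,\cZ)$. Limits are taken along sequences of designs of strictly increasing size $N$, which need not be nested. We write $h=N^{-1/d}$. A sequence is \emph{quasi-uniform} if, for some fixed $\rho\ge1$, each design is $(h/\rho)$-separated and has fill distance at most $\rho h$.

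\subsubsection{The EB and KF Estimators}
We let $s^{\EB}$ be any minimizer of \eqref{eq:EB} over $\theta=t\in(d/2,\infty)$. For a fixed $\delta>0$, we let $s^{\KF}$ be any minimizer of \eqref{eq:KF} over
\[
I_\delta=[a,T]:=[d/2+\delta,1/\delta]\, .
\]

\subsection{Consistency}\label{sec:main}

\subsubsection{Main Theorems}
\begin{theorem}[Empirical Bayes on arbitrary designs]\label{thm:EB}
There is an absolute constant $C$ with the following property. For all $d\ge1$, all $s>d/2$ and every set of $N$ distinct points in $\bT^d$, the estimator $s^{\EB}$ exists almost surely, and for all $r>0$,
\begin{equation}\label{eq:main}
\bP\bigl(|s^{\EB}-s|\ge r\bigr)\le C\prod_{j=1}^N\cosh\Bigl(\frac{r\log\lambda_j}{2}\Bigr)^{-1/3}\le C\cosh\Bigl(\frac{r\log N}{d}\Bigr)^{-N/6}.
\end{equation}
In particular, $s^{\EB}\to s$ almost surely along every sequence of designs.
\end{theorem}

Since $\log\cosh x\ge x^2/3$ on $[0,1]$, it follows that for $N\ge2$,
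\[
\bP\Bigl(|s^{\EB}-s|\ge\frac{xd}{\sqrt N\log N}\Bigr)\le Ce^{-x^2/18},\qquad 0<x\le\sqrt N\, .
\]
The points may lie on a curve, or accumulate at a single location arbitrarily fast.

\begin{theorem}[Kernel Flow on scattered designs]\label{thm:KF}
Suppose $\frac{s-d/2}{2}\in I_\delta$ and that one of the following holds:
\begin{enumerate}
\item[(i)] the designs are quasi-uniform, and $\cY$ is a uniformly random subset of $\cX$ of size $\lfloor N/2\rfloor$, independent of $\ud$;
\item[(ii)] $\cX=2^{-q}\bZ^d/\bZ^d$ and $\cY=2^{-q+1}\bZ^d/\bZ^d$, with $q\to\infty$.
\end{enumerate}
Then $s^{\KF}\to\frac{s-d/2}{2}$ almost surely.
\end{theorem}

One might expect quasi-uniformity of both $\cX$ and $\cY$ to suffice. It does not.

\begin{proposition}[Dependence on the subsample]\label{prop:counter}
Let $d=2$, $s=13/2$ and $\delta\le1/3$. There are deterministic quasi-uniform sequences $\cY\subset\cX$ with $|\cY|=|\cX|/2$ for which, almost surely,
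\[
\limsup_{N\to\infty}s^{\KF}\le\frac52<\frac{11}{4}=\frac{s-d/2}{2}\, .
\]
\end{proposition}

\subsubsection{Proof Strategy}
The proofs in \cite{COS,KKM} estimate the two terms of \eqref{eq:EB} separately. For a general design, neither term has an order of magnitude determined by $N$. We instead compare $K(t)$ with $K(s)$. The min-max principle shows that these matrices are far apart. The monotonicity of $t\mapsto K(t)$ then turns a bound for a single $t$ into a bound for a half-line. For KF, the main difficulty is a lower bound on the loss for small $t$. We obtain it by placing test functions in the holes left by random subsampling.

\subsubsection{Notations}
We write $A\lesssim B$ if $A\le CB$, and $A\simeq B$ if also $B\lesssim A$. Unless they are called absolute, constants may depend on $d$ and $\delta$, and in the analysis of KF also on $s$ and $\rho$. They do not depend on $N$, on $t\in I_\delta$, or otherwise on the design. For symmetric matrices, $A\succeq B$ means that $A-B$ is positive semidefinite. The Frobenius and trace norms are $\|\cdot\|_{\mathrm F}$ and $\|\cdot\|_{\mathrm{tr}}$.

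\subsection{Toolkit: Frequencies of Discrete Measures}\label{sec:tools}
Let $\cM(\cX)$ be the $N$ dimensional space of measures $\mu=\sum_{x\in\cX}c_x\updelta_x$. We view Gram matrices as quadratic forms on this space:
\[
c^\sfT K(t)c=\|\mu\|_{-t}^2=\sum_j\lambda_j^{-t}\mu(e_j)^2\, .
\]
In particular, $K(t)$ decreases in $t$. For $\mu\neq0$ define the \emph{mean log-frequency}
\[
\omega_t(\mu)=-\partial_t\log\|\mu\|_{-t}^2=\frac{\sum_j\lambda_j^{-t}\mu(e_j)^2\log\lambda_j}{\sum_j\lambda_j^{-t}\mu(e_j)^2}\, .
\]
By H\"older's inequality $\log\|\mu\|_{-t}^2$ is convex in $t$, so $\omega_t(\mu)$ is nonincreasing. Clearly,
\begin{equation}\label{eq:high}
\mu(e_1)=\dots=\mu(e_{j-1})=0\quad\Longrightarrow\quad\omega_t(\mu)\ge\log\lambda_j\, .
\end{equation}
We use the min-max principle in the following form. If $B$ is positive definite and $c^\sfT Ac/c^\sfT Bc\ge x$ on a subspace of dimension $k$, then at least $k$ eigenvalues of $B^{-1}A$ are $\ge x$. The same holds with $\le$ in both places.

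The next two lemmas are not needed for Theorem \ref{thm:EB}. They are proved in Subsections \ref{pf:bern} and \ref{pf:super}.

\begin{lemma}\label{lem:bern}
Let $\cZ$ be $\ell$-separated, where $0<\ell\le1$. For $0\ne\mu\in\cM(\cZ)$ and all $t\ge a$,
\[
\|\mu\|_{-t+\delta/2}^2\lesssim\ell^{-\delta}\|\mu\|_{-t}^2\qquad\text{and}\qquad\omega_t(\mu)\le2\log(1/\ell)+C\, .
\]
\end{lemma}

\begin{lemma}\label{lem:super}
Let the finite set $\cZ$ have fill distance at most $\ell\le1$. If $t\in I_\delta$, $0\le r\le t$ and $\ud\in\dot H^{2t-r}$, then
$\|\ud-u(\cdot,t,\cZ)\|_t\lesssim\ell^{\,t-r}\|\ud\|_{2t-r}$.
\end{lemma}

\subsection{Proof for the Empirical Bayesian Estimator}\label{sec:pfEB}
Let $p_A$ be the density of $\cN(0,A)$ on $\bR^N$. The Bhattacharyya distance $\sfb(A,B)=-\log\int\sqrt{p_Ap_B}$ is given by
\begin{equation}\label{eq:b}
\sfb(A,B)=\frac12\log\det\frac{A+B}{2}-\frac14\log\det(AB)=\frac12\sum_{j=1}^N\log\cosh\frac{\beta_j}{2}\, ,
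\end{equation}
where $e^{\beta_1},\dots,e^{\beta_N}$ are the eigenvalues of $B^{-1}A$. The following proposition is the probabilistic core of the argument. It assumes no bound on derivatives in $t$, which is why clustered points cause no difficulty.

\begin{proposition}[Bound for monotone families]\label{prop:mono}
Let $(A_t)_{t\in I}$ be a continuous family of positive definite matrices, indexed by an interval, with $A_t\succeq A_{t'}$ for $t\le t'$. Let $s\ne s'$ lie in $I$, and let $I'$ consist of $s'$ and the points of $I$ that $s'$ separates from $s$. If $y\sim\cN(0,A_s)$, then
\[
\bP\bigl(p_{A_t}(y)\ge p_{A_s}(y)\ \text{for some }t\in I'\bigr)\le C\exp\bigl(-\tfrac23\sfb(A_s,A_{s'})\bigr)\, ,
\]
where $C$ is an absolute constant.
\end{proposition}

The proof is in Subsection \ref{pf:mono}. The idea is that $\sfb$ is superadditive along a monotone family. Hence $I'$ can be cut into short pieces whose contributions decay geometrically.

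\begin{proof}[Proof of Theorem \ref{thm:EB}]
We first show that a minimizer exists if $\ud(\cX)\neq0$. As $t\downarrow d/2$, we have $K(t)\succeq K(s)$ and $\tr K(t)\to\infty$, so $\log\det K(t)\to\infty$. As $t\to\infty$, the first term of \eqref{eq:EB} grows at least exponentially, since $K(t)\preceq\lambda_1^{s-t}K(s)$. The second decreases at most linearly, since finitely many of the vectors $e_j(\cX)$ span $\bR^N$. So the continuous function $\sfL^{\EB}$ tends to $\infty$ at both ends of $(d/2,\infty)$.

Let $t>d/2$ and $1\le j\le N$. By \eqref{eq:high}, we have $\|\mu\|_{-t}^2\ge\lambda_j^r\|\mu\|_{-t-r}^2$ on a subspace of $\cM(\cX)$ of dimension at least $N-j+1$. Thus the $j$th smallest eigenvalue of $K(t+r)^{-1}K(t)$ is at least $\lambda_j^r\ge1$, and
\[
\sfb\bigl(K(t),K(t+r)\bigr)\ge\frac12\sum_{j=1}^N\log\cosh\frac{r\log\lambda_j}{2}\, .
\]
The likelihood at $s^{\EB}$ is at least that at $s$. Applying Proposition \ref{prop:mono} with $s'=s+r$, and with $s'=s-r$ if $s-r>d/2$, gives the first inequality in \eqref{eq:main}. The second holds because $\lambda_j\ge N^{2/d}$ for $j\ge N/2$, by \eqref{eq:weyl}. Almost sure convergence follows from the Borel--Cantelli lemma.
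\end{proof}

\begin{remark}\label{rmk:general}
The proof of the first inequality in \eqref{eq:main} does not use the torus. It applies to every minimizer of the EB loss for any family $K_t=\sum_j\lambda_j^{-t}e_j\otimes e_j$ with $1\le\lambda_1\le\lambda_2\le\cdots$ whose Gram matrices are finite and positive definite, provided the data are drawn from a member of the family. An example is $(I-\Delta)^{-t}$ on a closed Riemannian manifold.
\end{remark}

\subsection{Proof for the Kernel Flow Estimator}\label{sec:pfKF}
Write $\sfL^{\KF}(t)=R(t)/Q(t)$, where
\[
R(t)=\|u(\cdot,t,\cX)-u(\cdot,t,\cY)\|_t^2,\qquad Q(t)=\|u(\cdot,t,\cX)\|_t^2\, .
\]
We bound the loss from below on each side of $\nu/2$. The proofs of the two bounds are in Subsections \ref{pf:large} and \ref{pf:small}. Only the second depends on how $\cY$ is chosen.

\begin{proposition}[Lower bound for large $t$]\label{prop:large}
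Let the designs be quasi-uniform, and let $\cY\subset\cX$ be independent of $\ud$ with $|\cY|\le N/2$. Let $t_1\in I_\delta$ with $t_1<\nu$. Almost surely there is $c>0$ such that, for all large $N$ and all $t\in[t_1,T]$,
\[
\sfL^{\KF}(t)\ge c\,h^{2(\nu-t_1)}\, .
\]
\end{proposition}

\begin{proposition}[Lower bound for small $t$]\label{prop:small}
Assume the hypotheses of Theorem \ref{thm:KF}, and let $a\le t_0<\nu/2$. Almost surely there is $c>0$ such that $R(t)\ge c\,h^{2t}$ for all large $N$ and all $t\in[a,t_0]$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:KF}]
Almost surely, $\cY$ has fill distance $O(h\log^2N)$. This is clear in case (ii). In case (i), divide $\bT^d$ into cubes of side $\simeq h\log^2N$. Each contains $\gtrsim\log^2N$ points of $\cX$, so it misses $\cY$ with probability at most $e^{-c\log^2N}$. A union bound and the Borel--Cantelli lemma give the claim.

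Put $t_*=\nu/2$ and fix $0<\epsilon<t_*$. The function $u(\cdot,t,\cX)-u(\cdot,t,\cY)$ is an orthogonal projection of $\ud-u(\cdot,t,\cY)$ for $t<\nu$. So Lemma \ref{lem:super} with $r=\epsilon/2$ gives, for large $N$,
\[
R(t_*)\lesssim(h\log^2N)^{\nu-\epsilon}\|\ud\|_{\nu-\epsilon/2}^2\, .
\]
For $t\in I_\delta$ we have
\begin{equation}\label{eq:Qlow}
Q(t)\ge\max_{x\in\cX}\ud(x)^2/K_a(0,0)\, ,
\end{equation}
and the right side has a positive limit. Therefore $\sfL^{\KF}(t_*)=o(h^{\nu-2\epsilon})$.

On the other hand, $\sfL^{\KF}(t)\ge c\,h^{\nu-2\epsilon}$ for all large $N$ and all $t\in I_\delta$ with $|t-t_*|\ge\epsilon$. For $t\ge t_*+\epsilon$ this is Proposition \ref{prop:large} with $t_1=t_*+\epsilon$. For $t\le t_*-\epsilon$ it follows from Proposition \ref{prop:small} and $Q(t)\le\|\ud\|_{t_*}^2$. Hence, almost surely, $|s^{\KF}-t_*|<\epsilon$ for all large $N$.
\end{proof}

Proposition \ref{prop:counter} is proved in Subsection \ref{pf:counter}. There we place $\cX\setminus\cY$ where the leading term of the interpolation error on $\cY$ vanishes for $t=2$. This makes $R(2)=O(h^6)$, whereas Proposition \ref{prop:small} gives a lower bound of order $h^4$ for a random half.

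\section{Unknown Amplitude and Lengthscale}\label{sec:joint}
We now consider the covariance $\sigma^2(-\Delta+\tau^2I)^{-t}$ on mean zero functions, whose joint estimation was studied numerically in \cite[Sec.~3.1]{COS}. Fix $\bar\tau\ge0$ and let
\[
\theta=(\sigma,\tau,t)\in\Theta=(0,\infty)\times[0,\bar\tau]\times I_\delta\, .
\]
The truth $\ud$ is drawn with parameter $\theta_0=(\sigma_0,\tau_0,s)\in\Theta$. We write $\alpha=\log(\sigma^2/\sigma_0^2)$, and $K(\theta)$ for the Gram matrix, whose quadratic form is
\[
K(\theta)[\mu]=\sigma^2\sum_j(\lambda_j+\tau^2)^{-t}\mu(e_j)^2\, .
\]
Let $\hat\theta=(\hat\sigma,\hat\tau,\hat s)$ minimize \eqref{eq:EB} over $\Theta$. It exists almost surely, since minimizing explicitly in $\sigma$ leaves a continuous function on a compact set. Constants may now also depend on $\bar\tau$.

\subsection{Consistency on Arbitrary Designs}
\begin{theorem}\label{thm:joint}
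There are $c,C>0$, depending only on $d,\delta,\bar\tau$, such that for every set of $N$ distinct points in $\bT^d$ and every $r\ge C\bar\tau^2N^{-2/d}$,
\[
\bP(|\hat s-s|\ge r)\le CN^3e^{-cNr^2}\, .
\]
Consequently, along every sequence of designs, almost surely,
\[
|\hat s-s|=O\bigl(\sqrt{\log N/N}+\bar\tau^2N^{-2/d}\bigr)\, .
\]
\end{theorem}

If the data saw only one scale, a change in $t$ could be offset by a change in $\sigma$. The next proposition shows that every design sees two separated scales, each in a fixed proportion of its degrees of freedom. The proof is in Subsection \ref{pf:two}.

\begin{proposition}[Two scales in every design]\label{prop:two}
There are $c_0\in(0,1)$ and $N_0$, depending only on $d$ and $\delta$, with the following property. For every design with $N\ge N_0$, there are a number $w$ and subspaces $V_\pm\subset\cM(\cX)$ of dimension at least $c_0N$ such that, for all $t\in I_\delta$,
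\[
\omega_t\le w\ \text{ on }V_-\setminus\{0\},\qquad\omega_t\ge w+1\ \text{ on }V_+\setminus\{0\}\, .
\]
\end{proposition}

The family $K(\theta)$ is not totally ordered, so we also need a substitute for Proposition \ref{prop:mono}. It is proved in Subsection \ref{pf:bracket}. Write $\sfb(\theta)=\sfb(K(\theta),K(\theta_0))$.

\begin{proposition}[Bound on the fitted covariance]\label{prop:bracket}
For every design and every $x>0$, we have $\bP(\sfb(\hat\theta)\ge x)\lesssim N^3e^{-x/2}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
We may assume $r\le T$ and, by enlarging $C$, that $N\ge N_0$. Let $W$ be the space of $\mu\in\cM(\cX)$ with $\mu(e_j)=0$ for all $j\le c_0N/2$. Since $e^{-T\bar\tau^2/\lambda}\le\lambda^t(\lambda+\tau^2)^{-t}\le1$, the bound \eqref{eq:weyl} gives
\begin{equation}\label{eq:ratio}
\log\frac{K(\theta)[\mu]}{K(\theta_0)[\mu]}=\alpha-\int_s^t\omega_{t'}(\mu)\,\rd t'+O(\bar\tau^2N^{-2/d}),\qquad 0\neq\mu\in W\, .
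\end{equation}
The spaces $V_\pm\cap W$ have dimension at least $c_0N/2$. Suppose $|t-s|\ge r\ge C\bar\tau^2N^{-2/d}$ with $C$ large. By Proposition \ref{prop:two}, the values of \eqref{eq:ratio} on these two spaces lie on opposite sides of an interval of length $r/2$. Whatever $\alpha$ is, on one of the spaces the values are all $\ge r/4$ or all $\le-r/4$. The min-max principle and \eqref{eq:b} yield
\[
\sfb(\theta)\ge\frac{c_0N}{4}\log\cosh\frac r8\gtrsim Nr^2\, .
\]
Proposition \ref{prop:bracket} and the Borel--Cantelli lemma complete the proof.
\end{proof}

\subsection{Variance and Asymptotic Normality}
Define
\[
H=-K(\theta_0)^{-1/2}\,\partial_tK(\theta_0)\,K(\theta_0)^{-1/2},\quad\bar\omega=\frac{\tr H}{N},\quad v_N=\tr(H-\bar\omega I)^2\, .
\]
Then $\frac12\tr H^2$ is the Fisher information for $s$ when the amplitude is known, and $v_N/2$ is what remains of it when the amplitude is estimated.

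\begin{theorem}\label{thm:CLT}
Suppose the designs are $N^{-\kappa}$-separated for some fixed $\kappa>0$.
\begin{enumerate}
\item[(a)] In the setting of Theorem \ref{thm:EB}, where $\theta_0=(1,0,s)$,
\[
\bigl(\tfrac12\tr H^2\bigr)^{1/2}(s^{\EB}-s)\Rightarrow\cN(0,1),\qquad\tr H^2\ge\Bigl(\frac4{d^2}-o(1)\Bigr)N\log^2N\, .
\]
If deleting $o(N)$ points leaves an $N^{-1/d-o(1)}$-separated set, then
\begin{equation}\label{eq:clt}
\sqrt N\log N\,(s^{\EB}-s)\Rightarrow\cN(0,d^2/2)\, .
\end{equation}
\item[(b)] In the setting of Theorem \ref{thm:joint}, suppose that $a<s<T$, and that $d\le3$ or $\bar\tau=0$. Then $v_N\gtrsim N$ for large $N$, and
\[
\Bigl(\sqrt{\tfrac N2}\,\bigl(\log(\hat\sigma^2/\sigma_0^2)-\bar\omega(\hat s-s)\bigr),\ \sqrt{\tfrac{v_N}2}\,(\hat s-s)\Bigr)\Rightarrow\cN(0,I_2)\, .
\]
\end{enumerate}
\end{theorem}

The proof is in Subsection \ref{pf:CLT}.

\begin{remark}
The limit \eqref{eq:clt} holds for quasi-uniform designs. So the rate in Theorem \ref{thm:EB} cannot be improved. Moreover, among the designs covered by part (a), lattices give the largest asymptotic variance.

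Theorem \ref{thm:CLT}, including \eqref{eq:clt}, also applies to i.i.d.\ points with a bounded density, drawn independently of $\ud$. Such points are $N^{-4/d}$-separated with probability $1-O(N^{-2})$. The expected number of them within distance $N^{-1/d}/\log N$ of another is $O(N/\log^dN)$. It therefore suffices to condition on the design.
\end{remark}

\section{Concluding Remarks}\label{sec:conc}
In the well-specified Mat\'ern-like model, EB learns the regularity wherever the data are placed, even if the amplitude and lengthscale are unknown. The KF limit $\frac{s-d/2}{2}$ extends to scattered data, but it depends on the subsample. Random subsampling, as used in \cite{OY}, prevents the cancellation behind Proposition \ref{prop:counter}.

Several questions remain. We do not know whether the logarithm in Theorem \ref{thm:joint} can be removed for all designs. Theorems \ref{thm:KF} and \ref{thm:joint} retain the compact interval $I_\delta$. Finally, Theorem \ref{thm:KF} gives no rate and does not cover i.i.d.\ designs.

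\section{Appendix: Proofs}\label{sec:proofs}
For $\mu=\sum_zc_z\updelta_z$ we write $\hat\mu(m)=\sum_zc_ze^{-2\pi im\cdot z}$ and $K_t\mu=\sum_zc_zK_t(\cdot,z)$.

\subsection{Proof of Lemma \ref{lem:bern}}\label{pf:bern}
\begin{proof}
Fix $\psi\in C_c^\infty((-\frac12,\frac12)^d)$. The functions $\psi((\cdot-z)/\ell)$, $z\in\cZ$, have disjoint supports. By scaling for integer $t$, and by H\"older's inequality in between,
\begin{equation}\label{eq:bump}
\Bigl\|\sum_{z\in\cZ}c_z\psi\Bigl(\frac{\cdot-z}{\ell}\Bigr)\Bigr\|_t^2\lesssim\ell^{d-2t}|c|^2,\qquad0\le t\le T\, .
\end{equation}
Choose $\psi$ with $\psi(0)=1$ and $\int\psi=0$, and call the sum $\varphi$. Then $|c|^2=\mu(\varphi)\le\|\mu\|_{-a}\|\varphi\|_a$, so
\begin{equation}\label{eq:lowG}
\ell^{2a-d}|c|^2\lesssim\|\mu\|_{-a}^2\, .
\end{equation}

Let $\Lambda\ge1/\ell$, and convolve $\mu$ with the uniform probability density on a centered cube of side $1/(2\Lambda)$. The translated cubes are disjoint, so the result has squared $L^2$ norm $(2\Lambda)^d|c|^2$. The Fourier coefficients of the density are at least $(2/\pi)^d$ for $|m|\le\Lambda$. Hence $\sum_{|m|\le\Lambda}|\hat\mu(m)|^2\lesssim\Lambda^d|c|^2$. Summing over dyadic shells, we obtain for $a-\delta/2\le t\le T$,
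\begin{equation}\label{eq:sieve}
\sum_{|m|\le1/\ell}|\hat\mu(m)|^2\lesssim\ell^{-d}|c|^2,\qquad\sum_{|m|>1/\ell}|m|^{-2t}|\hat\mu(m)|^2\lesssim\ell^{2t-d}|c|^2\, .
\end{equation}

The frequencies $|m|\le1/\ell$ contribute $\lesssim\ell^{-\delta}\|\mu\|_{-a}^2$ to $\|\mu\|_{-a+\delta/2}^2$. By \eqref{eq:sieve} and \eqref{eq:lowG}, so do the others. This proves the first claim for $t=a$. Both claims follow for all $t\ge a$, because $\omega_t(\mu)$ is nonincreasing:
\[
\frac\delta2\,\omega_t(\mu)\le\int_{t-\delta/2}^t\omega_{t'}(\mu)\,\rd t'\le\int_{a-\delta/2}^a\omega_{t'}(\mu)\,\rd t'\le\delta\log\frac1\ell+C\, .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:super}}\label{pf:super}
\begin{proof}
The function $w=\ud-u(\cdot,t,\cZ)\in\dot H^t$ vanishes on $\cZ$, and we may assume $w\ne0$. Let $\cZ'$ be a maximal $\ell$-separated subset of $\cZ$. For $v\in[-2\ell,2\ell]^d$, put $c_z=w(z+v)$ and $\mu=\sum_{z\in\cZ'}c_z\updelta_z$. Since $|e^{2\pi im\cdot v}-1|\lesssim\min\{1,(\ell|m|)^{1/2}\}$, the estimates \eqref{eq:sieve} give
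\begin{align*}
|c|^2=\sum_{z\in\cZ'}c_z\bigl(w(z+v)-w(z)\bigr)&\le\sum_m|\hat w(m)|\,|e^{2\pi im\cdot v}-1|\,|\hat\mu(m)|\\
&\lesssim\ell^{-d/2}|c|\bigl(\ell^{1/2}\|w\|_{1/2}+\ell^t\|w\|_t\bigr)\, .
\end{align*}
The cubes $z+[-2\ell,2\ell]^d$, $z\in\cZ'$, cover $\bT^d$. Integrating $|c|^2$ over $v$ therefore yields $\|w\|_0\lesssim\ell^{1/2}\|w\|_{1/2}+\ell^t\|w\|_t$.

Let $x=\ell^t\|w\|_t/\|w\|_0$. The interpolation inequality $\|w\|_r\le\|w\|_0^{1-r/t}\|w\|_t^{r/t}$, with $r=1/2$, shows that $1\lesssim x^{1/(2t)}+x$. So $x\gtrsim1$, and interpolating again gives $\|w\|_r\lesssim\ell^{t-r}\|w\|_t$ for $0\le r\le t$. Finally, by orthogonality,
\[
\|w\|_t^2=\langle\ud,w\rangle_t\le\|\ud\|_{2t-r}\|w\|_r\lesssim\ell^{t-r}\|\ud\|_{2t-r}\|w\|_t\, .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:mono}}\label{pf:mono}
\begin{proof}
All constants in this proof are absolute. Write $p_t=p_{A_t}$ and $\sfb(t,t')=\sfb(A_t,A_{t'})$.

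\textit{Step 1: superadditivity.} For $M$ positive definite and $P,P'\succeq0$ we have the classical inequality
\[
\log\det(M+P)-\log\det M\ge\log\det(M+P'+P)-\log\det(M+P')\, .
\]
It follows by integrating $\tr((M+xP)^{-1}P)\ge\tr((M+P'+xP)^{-1}P)$ over $x\in[0,1]$. Given positive definite $A\succeq B\succeq D$, take $M=B+D$, $P=A-B$ and $P'=B-D$. This gives $\det(A+D)\det(2B)\ge\det(A+B)\det(B+D)$, which by \eqref{eq:b} is
\begin{equation}\label{eq:superadd}
\sfb(A,D)\ge\sfb(A,B)+\sfb(B,D)\, .
\end{equation}

\textit{Step 2: short intervals.} We claim there is an absolute $\eta\in(0,1]$ with the following property. Let $J\subset I$ be a compact interval with endpoints $t',t''$, in either order, such that $\sfb(t',t'')\le\eta$. Then $S=\sup_{t\in J}p_t/p_{t'}$ satisfies
\begin{equation}\label{eq:S}
\int S^2p_{t'}\le2\, .
\end{equation}

Under $p_{t'}$, the vector $z=A_{t'}^{-1/2}y$ is standard normal. Put $M_t=A_{t'}^{1/2}A_t^{-1}A_{t'}^{1/2}-I$. Then
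\[
2\log\frac{p_t}{p_{t'}}=\log\det(I+M_t)-z^\sfT M_tz\le\tr M_t-z^\sfT M_tz=:X_t\, .
\]
If $t_1$ lies between $t'$ and $t_2$, the matrices $M_{t_1}$ and $M_{t_2}-M_{t_1}$ are semidefinite of the same sign. Their product has nonnegative trace, so
\[
\|M_{t_2}-M_{t_1}\|_{\mathrm F}^2\le\|M_{t_2}\|_{\mathrm F}^2-\|M_{t_1}\|_{\mathrm F}^2\, .
\]
Let $\varrho=\|M_{t''}\|_{\mathrm F}$. In the semimetric $\|M_{t_1}-M_{t_2}\|_{\mathrm F}$, the interval $J$ thus has diameter at most $\varrho$ and, by telescoping, packing numbers $D(\epsilon)\le1+\varrho^2/\epsilon^2$. Moreover $\varrho^2=\sum_j(e^{\beta_j}-1)^2$, where $\frac12\sum_j\log\cosh(\beta_j/2)\le\eta\le1$. The $\beta_j$ are therefore bounded, and $\varrho^2\le C\eta$.

Let $\|X\|_{\psi_1}=\inf\{k>0:\bE e^{|X|/k}\le2\}$. Diagonalizing, and using $\bE e^{x(z_1^2-1)}\le e^{2x^2}$ for $|x|\le1/4$, we get $\|X_{t_1}-X_{t_2}\|_{\psi_1}\le C\|M_{t_1}-M_{t_2}\|_{\mathrm F}$. We now use the chaining inequality \cite[Corollary 2.2.5]{VW}. For a separable process whose increments have $\psi_1$ norm at most a constant times a semimetric, it bounds $\|\sup|X_{t_1}-X_{t_2}|\|_{\psi_1}$ by a constant times $\int_0^{\mathrm{diam}}\log(1+D(\epsilon))\,\rd\epsilon$. Since $X_{t'}=0$,
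\[
\Bigl\|\sup_{t\in J}|X_t|\Bigr\|_{\psi_1}\le C\int_0^\varrho\log(2+\varrho^2/\epsilon^2)\,\rd\epsilon\le C'\sqrt\eta\, .
\]
Choose $\eta$ with $C'\sqrt\eta\le1$. As $S^2\le\exp(\sup_J|X_t|)$, this proves \eqref{eq:S}.

\textit{Step 3: summation.} For $J$ as in Step 2 and $y\sim p_s$, H\"older's inequality gives
\begin{align*}
\bP\Bigl(\sup_{t\in J}p_t\ge p_s\Bigr)\le\int p_s^{1/3}(Sp_{t'})^{2/3}&\le\Bigl(\int\sqrt{p_sp_{t'}}\Bigr)^{2/3}\Bigl(\int S^2p_{t'}\Bigr)^{1/3}\\
&\le2^{1/3}e^{-\frac23\sfb(s,t')}\, .
\end{align*}
Take a compact subinterval of $I'$ with endpoint $t_0=s'$. Moving away from $s$, let $t_{k+1}$ be the first point after $t_k$ with $\sfb(t_k,t_{k+1})=\eta$, or the far endpoint if there is none. By uniform continuity, the far endpoint is reached in finitely many steps. By \eqref{eq:superadd}, the starting point $t_k$ of each piece satisfies $\sfb(s,t_k)\ge\sfb(s,s')+k\eta$. So the probability that $p_t\ge p_s$ somewhere in the subinterval is at most
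\[
2^{1/3}e^{-\frac23\sfb(s,s')}\sum_{k\ge0}e^{-2k\eta/3}\, .
\]
Letting the subinterval increase to $I'$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:large}}\label{pf:large}
We begin with two facts that are also used in the next subsection.

First, suppose $\mu\in\cM(\cX)$ and $K_t\mu=0$ on $\cY$. Then $\mu$ annihilates $u(\cdot,t,\cY)$, so $\mu(\ud)=\mu(u(\cdot,t,\cX)-u(\cdot,t,\cY))$. Hence
\begin{equation}\label{eq:test}
|\mu(\ud)|^2\le R(t)\,\|\mu\|_{-t}^2\, .
\end{equation}
Adding the real and imaginary parts extends this to complex $\mu$.

Second, for $\cZ\in\{\cX,\cY\}$ let
\[
Q_\cZ(t)=\|u(\cdot,t,\cZ)\|_t^2=\sup_{0\ne\mu\in\cM(\cZ)}\frac{\mu(\ud)^2}{\|\mu\|_{-t}^2}\, .
\]
Lemma \ref{lem:bern} gives
\begin{equation}\label{eq:growth}
Q_\cZ(t')\le Q_\cZ(t)\le(Ch^{-2})^{t-t'}Q_\cZ(t'),\qquad a\le t'\le t\, .
\end{equation}
Also $Q_\cZ(a)\le\|\ud\|_a^2<\infty$, since $a<\nu$. So $R=Q_\cX-Q_\cY$ is Lipschitz on $I_\delta$ with constant $\lesssim h^{-2T-1}\|\ud\|_a^2$. To prove $R(t)\ge ch^{2t}$ or $R(t)\ge ch^{2(\nu-t)}$ on an interval for large $N$, it is thus enough to do so on a grid of mesh $h^{4T+2\nu+2}$. This grid has polynomially many points. By the Borel--Cantelli lemma, \emph{it suffices to prove the bound for each fixed $t$, with failure probability exponentially small in $N$ uniformly in $t$.}

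\begin{proof}[Proof of the proposition]
Fix $t$ and condition on $\cY$. Let $V$ be the space of $\mu\in\cM(\cX)$ such that $K_t\mu=0$ on $\cY$ and $\mu(e_j)=0$ for $j\le N/4$. Then $\dim V\ge N/4$. By \eqref{eq:weyl}, \eqref{eq:high} and Lemma \ref{lem:bern}, we have $\omega_{t'}(\mu)=2\log(1/h)+O(1)$ for all nonzero $\mu\in V$ and all $t'\ge a$. Therefore $\|\mu\|_{-t}^2\simeq h^{2(t-s)}\|\mu\|_{-s}^2$ on $V$, and \eqref{eq:test} gives
\[
R(t)\gtrsim h^{2(s-t)}\sup_{0\ne\mu\in V}\frac{\mu(\ud)^2}{\|\mu\|_{-s}^2}\, .
\]
Since $\bE\mu(\ud)^2=\|\mu\|_{-s}^2$, the supremum is a $\chi^2$ variable with $\dim V$ degrees of freedom. It exceeds $N/8$ with probability at least $1-e^{-cN}$. As $Nh^{2s}=h^{2\nu}$, we conclude that almost surely $R(t)\gtrsim h^{2(\nu-t)}$ on $I_\delta$ for all large $N$. For $t\ge t_1$, \eqref{eq:growth} gives $Q(t)\lesssim h^{-2(t-t_1)}\|\ud\|_{t_1}^2$. Dividing proves the claim.
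\end{proof}

\subsection{Proof of Proposition \ref{prop:small}}\label{pf:small}
\begin{proof}[Proof in case (i)]
We condition on $\ud$, a nonzero element of $\dot H^{2t_0}$. The numbers $\eta,M,p,c$ below may depend on $\ud$, but not on $t$ or $N$.

\textit{Step 1: a compactness argument.} The map $t\mapsto f_t=(-\Delta)^t\ud$ is continuous from $[a,t_0]$ to $L^2$, and each $f_t$ is nonzero with mean zero. We claim there is $\eta>0$ such that, whenever $\|g-f_t\|_{L^2}\le\eta$ for some $t\in[a,t_0]$, both $\{g\ge\eta\}$ and $\{g\le-\eta\}$ have measure at least $\eta$. Otherwise, letting $\eta\to0$ and passing to a subsequence, we would find an $f_t$ of one sign, which is impossible.

\textit{Step 2: many cubes of each sign.} For $M\ge1$ to be chosen, let $n=\lfloor1/(Mh)\rfloor$ and $\ell=1/n$, so that $Mh\le\ell\le2Mh$ for large $N$. Partition $\bT^d$ into $n^d$ half-open cubes $B_i$ of side $\ell$, with centers $z_i$. Fix $0\le\psi\in C_c^\infty((-\frac12,\frac12)^d)$ with $\int\psi=1$, and set
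\[
\psi_i=\psi\Bigl(\frac{\cdot-z_i}{\ell}\Bigr),\qquad g_i=\ell^{-d}\langle u(\cdot,t,\cX),\psi_i\rangle_t,\qquad g=\sum_ig_i\mathbf 1_{B_i}\, .
\]
The operators $P_\ell f=\sum_i\ell^{-d}[f,\psi_i]\mathbf 1_{B_i}$ are uniformly bounded on $L^2$, and $P_\ell f\to f$ for continuous $f$. So $P_\ell f_t\to f_t$ in $L^2$, uniformly on the compact set $\{f_t\}$.

Let $w=\ud-u(\cdot,t,\cX)$, and note that $[f_t,\psi_i]=\langle\ud,\psi_i\rangle_t$. The dual form of \eqref{eq:bump}, followed by Lemma \ref{lem:super} with $r=0$, gives
\[
\|g-P_\ell f_t\|_{L^2}^2=\ell^{-d}\sum_i\langle w,\psi_i\rangle_t^2\lesssim\ell^{-2t}\|w\|_t^2\lesssim(h/\ell)^{2t}\|\ud\|_{2t}^2\le M^{-d}\|\ud\|_{2t_0}^2\, .
\]
Fix $M$ so large that $\|g-f_t\|_{L^2}\le\eta$ for all $t\in[a,t_0]$ and all large $N$. By Step 1, each of the sets $J_\pm=\{i:\pm g_i\ge\eta\}$ has at least $\eta n^d$ elements. These sets do not depend on $\cY$.

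\textit{Step 3: many of these cubes are empty.} Call $B_i$ empty if it misses $\cY$. Suppose first that each point of $\cX$ is retained independently with probability $1/2$. Each cube contains at most $CM^d$ points of $\cX$. So the cubes are empty independently, each with probability at least $p=2^{-CM^d}$. Let $k=\lceil p\eta n^d/2\rceil$. By Hoeffding's inequality, each of $J_\pm$ indexes at least $k$ empty cubes, except with probability $2e^{-cN}$. The law of $\cY$ in case (i) is obtained by conditioning on $|\cY|=\lfloor N/2\rfloor$, an event of probability at least $1/(N+1)$. Under that law, the failure probability is at most $2(N+1)e^{-cN}$.

\textit{Step 4: the test function.} Let $\varphi$ be the sum of $\psi_i$ over $k$ empty cubes from $J_+$, minus the sum over $k$ empty cubes from $J_-$. It has mean zero and vanishes on $\cY$, so $\langle u(\cdot,t,\cY),\varphi\rangle_t=0$. By \eqref{eq:bump},
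\[
2k\eta\ell^d\le\langle u(\cdot,t,\cX)-u(\cdot,t,\cY),\varphi\rangle_t\lesssim R(t)^{1/2}(k\ell^{d-2t})^{1/2}\, .
\]
Thus $R(t)\gtrsim\eta^2k\ell^{d+2t}\gtrsim p\eta^3h^{2t}$. The reduction in Subsection \ref{pf:large}, applied conditionally on $\ud$, completes the proof.
\end{proof}

\begin{proof}[Proof in case (ii)]
Here $h=2^{-q}$, and we use aliasing as in \cite{COS}. Let
\[
\mu_m=\frac1N\sum_{x\in\cX}e^{-2\pi im\cdot x}\updelta_x,\qquad M_t(m)=\sum_{k\in\bZ^d}(2\pi|m+2^qk|)^{-2t}\, ,
\]
for $m\notin2^q\bZ^d$. Then $\|\mu_m\|_{-t}^2=M_t(m)$, and $K_t\mu_m(x)=M_t(m)e^{-2\pi im\cdot x}$ for $x\in\cX$. Take $m=(1,0,\dots,0)$ and $m'=(2^{q-1}+1)m$, with $q\ge2$. Their characters agree on $\cY$, while $M_t(m)\simeq1$ and $M_t(m')\simeq h^{2t}$. Hence
\[
\mu=\mu_{m'}-\frac{M_t(m')}{M_t(m)}\mu_m
\]
satisfies $K_t\mu=0$ on $\cY$ and $\|\mu\|_{-t}^2\lesssim h^{2t}$.

Almost surely, $\mu_m(\ud)$ converges to the $m$th Fourier coefficient of $\ud$, which is nonzero. Also $\bE|\mu_{m'}(\ud)|^2=M_s(m')\lesssim2^{-qd}h^{2\nu}$. So almost surely $|\mu_{m'}(\ud)|\le h^\nu$ for all large $q$. Since $2t_0<\nu$, it follows that $|\mu(\ud)|\ge ch^{2t}$ for all $t\in[a,t_0]$ and all large $q$. Now apply \eqref{eq:test}.
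\end{proof}

\subsection{Proof of Proposition \ref{prop:counter}}\label{pf:counter}
\begin{proof}
\textit{Step 1: the design.} The function $G(x)=\sum_{k\ne0}(2\pi|k|)^{-4}e^{2\pi ik\cdot x}$ on $\bT^2$ is $C^1$, even and nonconstant. Choose $p$ with $\nabla G(2p)\ne0$. As $\nabla G(0)=0$, we have $p\ne-p$. The even function
\[
F(x)=G(x-p)+G(x+p)=2\sum_{k\ne0}(2\pi|k|)^{-4}\cos(2\pi k\cdot p)\,e^{-2\pi ik\cdot x}
\]
satisfies $\nabla F(p)\ne0$ and $F(p)=G(0)+G(2p)\ge0$. By the implicit function theorem, there is $p'$ near $p$ such that $F(p')=F(p)$ and the points $\pm p,\pm p'$ are distinct. Set
\[
\cX=\{x\in\bT^2:nx\in\{\pm p,\pm p'\}\},\qquad\cY=\{x\in\bT^2:nx\in\{\pm p\}\}\, .
\]
Both sequences are quasi-uniform, with $|\cX|=4n^2$ and $|\cY|=2n^2$.

\textit{Step 2: cancellation at $t=2$.} Let $w=u(\cdot,2,\cX)-u(\cdot,2,\cY)$. We claim that
\begin{equation}\label{eq:cancel}
\|w\|_{-1}\lesssim n^{-3}\|w\|_2\, .
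\end{equation}
The frequencies $|m|\ge n/2$ clearly satisfy this bound. Fix $m$ with $0<|m|<n/2$. Write $w=K_2\mu$ with $\mu=\sum_{x\in\cX}c_x\updelta_x$, and put $\xi=m/n$ and $\gamma_k=\hat\mu(m+nk)$. Then
\[
\hat w(m+nk)=(2\pi n)^{-4}|\xi+k|^{-4}\gamma_k\, .
\]
Averaging $w(y)e^{-2\pi im\cdot y}=0$ over $y\in\cY$ gives
\[
\sum_{k\in\bZ^2}|\xi+k|^{-4}\gamma_k\cos(2\pi k\cdot p)=0\, .
\]
Since $F(nx)=F(p)$ for every $x\in\cX$, we also have
\[
\sum_{k\ne0}|k|^{-4}\gamma_k\cos(2\pi k\cdot p)=8\pi^4\sum_{x\in\cX}c_xe^{-2\pi im\cdot x}F(nx)=8\pi^4F(p)\gamma_0\, .
\]
Subtracting the two identities,
\[
\bigl(|\xi|^{-4}+8\pi^4F(p)\bigr)\gamma_0=\sum_{k\ne0}\bigl(|k|^{-4}-|\xi+k|^{-4}\bigr)\gamma_k\cos(2\pi k\cdot p)\, .
\]
The differences on the right are $O(|\xi||k|^{-5})$, and $F(p)\ge0$. By the Cauchy--Schwarz inequality, $|\xi|^{-8}|\gamma_0|^2\lesssim|\xi|^2\sum_k|\xi+k|^{-4}|\gamma_k|^2$. Equivalently,
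\[
|m|^{-2}|\hat w(m)|^2\lesssim n^{-6}\sum_k|m+nk|^4|\hat w(m+nk)|^2\, .
\]
The cosets $m+n\bZ^2$ with $|m|<n/2$ are disjoint, so summing over $m$ proves \eqref{eq:cancel}.

\textit{Step 3: conclusion.} Here $\nu=11/2$, so $\ud\in\dot H^5$. By orthogonality and \eqref{eq:cancel},
\[
\|w\|_2^2=\langle\ud,w\rangle_2\le\|\ud\|_5\|w\|_{-1}\lesssim n^{-3}\|\ud\|_5\|w\|_2\, .
\]
With \eqref{eq:Qlow}, this gives $\sfL^{\KF}(2)=O(h^6)$, and $2\in I_\delta$. For any $t_1\in(5/2,3)$, Proposition \ref{prop:large} gives $\sfL^{\KF}\ge ch^{11-2t_1}$ on $[t_1,T]$. Since $11-2t_1<6$, almost surely $s^{\KF}<t_1$ for all large $n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:two}}\label{pf:two}
\begin{proof}
Let $n_q$ be the number of half-open dyadic cubes of side $2^{-q}$ that meet $\cX$. Then $n_0=1$, $n_q\le n_{q+1}\le2^dn_q$, and $n_q=N$ for large $q$. In the first two steps, $q\ge2$ and $\ell=2^{-q}$.

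\textit{Step 1: low frequencies.} Sort the cubes into $2^d$ classes according to the parities of their coordinates. Choose the class with the most occupied cubes, and one point of $\cX$ in each of these. The chosen points are $\ell$-separated. By Lemma \ref{lem:bern}, there is a subspace of $\cM(\cX)$ of dimension at least $2^{-d}n_q$ on which
\begin{equation}\label{eq:lowfreq}
\omega_t\le2q\log2+C_1\quad\text{for all }t\in I_\delta\, .
\end{equation}

\textit{Step 2: high frequencies.} Let $k=\lceil T\rceil$. Take a smooth partition of unity $\{\chi_i\}$ on $\bT^d$, where $\chi_i$ is supported in the cube $S_i$ of side $2\ell$ centered at the $i$th grid vertex and $|\nabla^j\chi_i|\lesssim\ell^{-j}$ for $j\le k$. Let $V$ consist of those $\mu\in\cM(\cX)$ with $\mu(\chi_iP)=0$ for all $i$ and all polynomials $P$ on $S_i$ of degree at most $k$. Only the cubes $S_i$ that meet $\cX$ impose conditions. So $V$ has codimension at most $C_0n_q$, with $C_0\ge1$ depending only on $d$ and $k$. Note that $\mu(1)=0$ for $\mu\in V$.

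Let $f$ be smooth. The Bramble--Hilbert lemma \cite[Lemma 4.3.8]{BS} provides polynomials $P_i$ of degree at most $k$ with
\[
\|\nabla^j(f-P_i)\|_{L^2(S_i)}\lesssim\ell^{k+1-j}\|\nabla^{k+1}f\|_{L^2(S_i)},\qquad0\le j\le k\, .
\]
By the Leibniz rule and the bounded overlap of the $S_i$, the function $g=\sum_i\chi_i(f-P_i)$ satisfies $\|g\|_k\lesssim\ell\|f\|_{k+1}$. For $\mu\in V$, using $\mu(1)=0$,
\[
|\mu(f)|=|\mu(g)|\le\|\mu\|_{-k}\|g\|_k\lesssim\ell\|\mu\|_{-k}\|f\|_{k+1}\, .
\]
Hence $\|\mu\|_{-k-1}\lesssim\ell\|\mu\|_{-k}$. As $\omega_t$ is nonincreasing, on $V$ we have
\begin{equation}\label{eq:highfreq}
\omega_t(\mu)\ge\log\frac{\|\mu\|_{-k}^2}{\|\mu\|_{-k-1}^2}\ge2q\log2-C_2\quad\text{for all }t\in I_\delta\, .
\end{equation}

\textit{Step 3: the two levels.} Fix a positive integer $M$ with $2M\log2\ge C_1+C_2+1$, and let $N\ge N_0:=2C_02^{(M+2)d}$. Let $q$ be the largest level with $C_0n_q\le N/2$; then $q\ge M+2$. Take for $V_+$ the space of Step 2 at level $q$, which has dimension at least $N/2$. Take for $V_-$ the space of Step 1 at level $q-M$. By the maximality of $q$,
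\[
\dim V_-\ge2^{-d}n_{q-M}\ge2^{-d(M+2)}n_{q+1}>2^{-d(M+2)}\frac{N}{2C_0}\, .
\]
The claim follows from \eqref{eq:lowfreq} and \eqref{eq:highfreq} with $w=2(q-M)\log2+C_1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bracket}}\label{pf:bracket}
\begin{proof}
We use the coordinates $\theta=(\alpha,\zeta,t)$ with $\zeta=\tau^2$, and write $p_\theta=p_{K(\theta)}$. The matrix $K(\theta)$ increases in $\alpha$ and decreases in $\zeta$ and $t$. The function
\[
D_\zeta(t)=\log\det K(0,\zeta,t)-\log\det K(\theta_0)
\]
is continuous and strictly decreasing in $t$. Let $\Gamma$ be the countable set of parameters $(\alpha',\zeta',t')$ such that
\[
\alpha'\in N^{-1}\bZ,\qquad\zeta'\in\delta N^{-1}\bZ,\qquad\text{and either }\ t'=a\ \text{ or }\ D_{\zeta'}(t')\in\bZ\, .
\]
Given $\theta$, round $\alpha$ up, then $\zeta$ down, then $t$ down, to reach $\theta'\in\Gamma$. Each step increases the matrix, and increases its log determinant by at most $1$. For the second step this holds because $(\lambda_j+\zeta')^{-t}\le e^{1/N}(\lambda_j+\zeta)^{-t}$. By the form of the Gaussian density and by \eqref{eq:b},
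\[
p_\theta\le e^{3/2}p_{\theta'},\qquad\sfb(\theta')\ge\sfb(\theta)-3/4\, .
\]
Markov's inequality for $(p_{\theta'}/p_{\theta_0})^{1/2}$ gives $\bP(e^{3/2}p_{\theta'}\ge p_{\theta_0})\le e^{3/4-\sfb(\theta')}$. Since $p_{\hat\theta}\ge p_{\theta_0}$ at the data,
\[
\bP(\sfb(\hat\theta)\ge x)\le\sum_{\theta'\in\Gamma:\ \sfb(\theta')\ge x-3/4}e^{3/4-\sfb(\theta')}\lesssim e^{-x/2}\sum_{\theta'\in\Gamma}e^{-\sfb(\theta')/2}\, .
\]

It remains to bound the last sum. Let $e^{\beta_j}$ be the eigenvalues of $K(\theta_0)^{-1}K(\theta')$, and let $\beta=\max_j|\beta_j|$. By \eqref{eq:b}, $\sfb(\theta')\ge\beta/4-\frac12\log2$. Averaging the $\beta_j$ shows that $\beta\ge|\alpha'+D_{\zeta'}(t')/N|$. Comparing a diagonal entry of the two matrices shows that $\beta\ge|\alpha'|-C$, because $\sum_j(\lambda_j+\zeta)^{-t}\simeq1$. Therefore
\[
e^{-\sfb(\theta')/2}\lesssim\exp\Bigl(-\frac{|\alpha'|}{16}-\frac{|\alpha'+D_{\zeta'}(t')/N|}{16}\Bigr)\, .
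\]
We sum over $t'$, then $\alpha'$, then $\zeta'$. Each of the three sums contributes a factor $O(N)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:CLT}}\label{pf:CLT}
\begin{proof}
We prove (b) first. Constants may depend on $\kappa$. We keep the coordinates $(\alpha,\zeta,t)$, write $\sfL=\sfL^{\EB}$, and let $\nabla$ denote differentiation in $(\alpha,t)$ only. The notation $\tO(x_N)$ means $O_\bP(x_N\log^kN)$ for some fixed $k$. By Lemma \ref{lem:bern}, $\omega_t\lesssim\log N$ on $\cM(\cX)$.

\textit{Step 1: localization.} Let $\Delta=(\hat\alpha,\hat s-s)^\sfT$. Under our hypotheses, $\bar\tau^2N^{-2/d}\lesssim N^{-1/2}$. So Theorem \ref{thm:joint} gives $\hat s-s=\tO(N^{-1/2})$. The space $W$ in \eqref{eq:ratio} has dimension at least $N/2$, so
\[
\sfb(\theta)\ge\frac N4\log\cosh\Bigl(\frac12\bigl(|\alpha|-C|t-s|\log N-CN^{-1/2}\bigr)_+\Bigr)\, .
\]
By Proposition \ref{prop:bracket}, $\sfb(\hat\theta)=\tO(1)$. Thus $\Delta=\tO(N^{-1/2})$. With probability tending to one, $\nabla\sfL(\hat\theta)=0$ and $\hat\theta$ belongs to the convex set
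\[
U=\{\theta\in\Theta:|\alpha|+|t-s|\log N\le1\}\, .
\]
On $U$ we have $K(\theta)\succeq cK(\theta_0)$, because $\omega_t\lesssim\log N$ and $\lambda_j+\zeta\simeq\lambda_j$.

\textit{Step 2: the information.} The eigenvalues of $H$ are those of the form $-\partial_tK(\theta_0)$ relative to $K(\theta_0)$. The ratio of these forms at $\mu$ is the mean of $\log(\lambda_j+\zeta_0)$ with weights $(\lambda_j+\zeta_0)^{-s}\mu(e_j)^2$. On $W$ it equals $\omega_s(\mu)+O(N^{-2/d}\log N)$. By Proposition \ref{prop:two}, for large $N$ at least $c_0N/2$ eigenvalues of $H$ lie on each side of an interval of length $1/2$. Hence $v_N\gtrsim N$.

\textit{Step 3: derivatives of the loss.} For a multi-index $\gamma$ with $1\le|\gamma|\le3$, let
\[
G_\gamma=K(\theta)^{-1/2}\,\partial^\gamma K(\theta)\,K(\theta)^{-1/2},\qquad z_\theta=K(\theta)^{-1/2}\ud(\cX)\, .
\]
The rules for differentiating an inverse and a log determinant show that $\partial^\gamma\sfL$ is a fixed linear combination of terms $\tr\Pi$ and $z_\theta^\sfT\Pi z_\theta$. Here $\Pi=G_{\gamma_1}\cdots G_{\gamma_l}$ and $\gamma_1+\dots+\gamma_l=\gamma$.

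Suppose $\gamma$ contains no $\zeta$ derivative. For $k\le3$ we have $\log^k(\lambda_j+\zeta)\lesssim\log^kN+(N^{-2\kappa}\lambda_j)^{\delta/2}$. So the first bound of Lemma \ref{lem:bern} gives $\|G_\gamma\|_{\mathrm{op}}\lesssim\log^{|\gamma|}N$.

Suppose $\gamma$ contains exactly one $\zeta$ derivative, and $d\le3$. Then $G_\gamma=E^\sfT DE$, where $E:\bR^N\to\ell^2$ is an isometry and $D$ is diagonal with entries
\[
D_{jj}=\frac{\partial^\gamma\bigl(e^\alpha(\lambda_j+\zeta)^{-t}\bigr)}{e^\alpha(\lambda_j+\zeta)^{-t}},\qquad|D_{jj}|\lesssim\frac{\log^2\lambda_j}{\lambda_j}\lesssim j^{-3/5}\, .
\]
The singular values of $G_\gamma$ are bounded by those of $D$, so $\|G_\gamma\|_{\mathrm{tr}}\lesssim N^{2/5}$.

These bounds have three consequences.
\begin{enumerate}
\item At $\theta_0$, the vector $z=z_{\theta_0}$ is standard normal, so $\operatorname{Var}(z^\sfT\Pi z)\le2N\|\Pi\|_{\mathrm{op}}^2$. Hence $\nabla^2\sfL(\theta_0)=J+\tO(N^{1/2})$, where
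\[
J=\bE\nabla^2\sfL(\theta_0)=\begin{pmatrix}N&-\tr H\\-\tr H&\tr H^2\end{pmatrix}.
\]
\item On $U$ we have $|z_\theta|^2\lesssim|z|^2$. Hence $\sup_U|\nabla^3\sfL|=\tO(N)$.
\item For $k=1,2$, we have $\sup_\zeta|\nabla^k\sfL(0,\zeta,s)-\nabla^k\sfL(\theta_0)|=\tO(N^{2/5})$. This is trivial if $\bar\tau=0$. Otherwise $d\le3$. On $U$ the covariance of $z_\theta$ is bounded, so the singular value decomposition gives $\bE|z_\theta^\sfT\Pi z_\theta|\lesssim\|\Pi\|_{\mathrm{tr}}$. Therefore $\bE|\partial_\zeta\nabla^k\sfL(0,\zeta,s)|\lesssim N^{2/5}\log^2N$, and we integrate over $\zeta\in[0,\bar\tau^2]$.
\end{enumerate}

\textit{Step 4: the limit.} Expand the equation $\nabla\sfL(\hat\theta)=0$ about $(0,\hat\zeta,s)$. Steps 1 and 3 give
\[
J\Delta=-\nabla\sfL(\theta_0)+\tO(N^{2/5})\, .
\]
We have $J=A^\sfT A$, where
\[
A=\begin{pmatrix}\sqrt N&-\sqrt N\,\bar\omega\\0&\sqrt{v_N}\end{pmatrix},\qquad\|A^{-1}\|_{\mathrm{op}}\lesssim\frac{\log N}{\sqrt N}
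\]
by Step 2. Thus $A\Delta=-A^{-\sfT}\nabla\sfL(\theta_0)+o_\bP(1)$. For a unit vector $e\in\bR^2$, let $(x_1,x_2)^\sfT=A^{-1}e$ and $G=x_1I-x_2H$. Then
\[
-e^\sfT A^{-\sfT}\nabla\sfL(\theta_0)=z^\sfT Gz-\tr G,\qquad\tr G^2=1,\qquad\|G\|_{\mathrm{op}}\lesssim\frac{\log^2N}{\sqrt N}\, .
\]
After diagonalizing $G$, Lyapunov's theorem shows that this variable tends in law to $\cN(0,2)$. By the Cram\'er--Wold device, $A\Delta\Rightarrow\cN(0,2I_2)$, which is (b).

\textit{Step 5: part (a).} Choose $\delta$ with $a<s<T$. By Theorem \ref{thm:EB}, $s^{\EB}-s=\tO(N^{-1/2})$. The ratio of forms in Step 2 is now exactly $\omega_s(\mu)$. By \eqref{eq:high} and \eqref{eq:weyl}, the $j$th smallest eigenvalue of $H$ is at least $\frac2d\log j$, which gives the lower bound on $\tr H^2$. Steps 3 and 4 apply in the single variable $t$, with $J=\tr H^2$ and $A=\sqrt J$, and give the normal limit.

Finally, all eigenvalues of $H$ are $O(\log N)$. Under the additional hypothesis, Lemma \ref{lem:bern} and the min-max principle show that all but $o(N)$ of them are at most $(2/d+o(1))\log N$. Hence $\tr H^2=(4/d^2+o(1))N\log^2N$, and \eqref{eq:clt} follows.
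\end{proof}

\end{document}
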